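# The Capelli eigenvalues of 𝔮(n) from a trace and Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alldridge, Sahi and Salmasian proved that the Capelli operators of $\mathfrak q(n)\times\mathfrak q(n)$ have factorial Schur $Q$-functions as eigenvalues, and that the associated spherical polynomials restrict to Schur $Q$-functions. We give a short proof of both results. It does not use the centre of the enveloping algebra, the Harish-Chandra homomorphism, the interpolation characterization of factorial $Q$-functions, the Sergeev algebra, or supergroups. The main point is that the spherical polynomials, viewed as operators on tensor space, are the isotypic projections.

## 1. The theorem

We work over $\mathbb C$ and fix $n\ge1$. Modules are $\mathbb Z_2$-graded, and isomorphisms may reverse parity. Traces, characters and dimensions are the ordinary ones, not the super ones. Let $\Lambda$ be the set of strict partitions with at most $n$ parts, padded with zeros when regarded as points of $\mathbb C^n$.

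### The polynomials

For a sequence $I=(i_1,\dots,i_\ell)$ of distinct elements of $\{1,\dots,n\}$, put
$$R_I(x)=\prod_{r=1}^{\ell}\ \prod_{j\notin\{i_1,\dots,i_r\}}\frac{x_{i_r}+x_j}{x_{i_r}-x_j}.$$
Write $(t)_m=t(t-1)\cdots(t-m+1)$. For any sequence $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of positive integers, define
$$P_\lambda=\sum_I R_I\prod_{r=1}^\ell x_{i_r}^{\lambda_r},\qquad 
P^*_\lambda=\sum_I R_I\prod_{r=1}^\ell (x_{i_r})_{\lambda_r},\tag{1}$$
where $I$ runs over all such sequences of length $\ell$.

For $\lambda\in\Lambda$ with $\ell(\lambda)$ nonzero parts, the Schur $Q$-function is $Q_\lambda=2^{\ell(\lambda)}P_\lambda$. The factorial Schur $Q$-function of Okounkov and Ivanov is $Q^*_\lambda=2^{\ell(\lambda)}P^*_\lambda$. We also put
$$p=x_1+\dots+x_n,\qquad H(\lambda)=\prod_i\lambda_i!\prod_{i<j\le\ell(\lambda)}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.$$

### The operators

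Let $W=\mathbb C^{n|n}$. Let $V\subset\operatorname{End}W$ be the associative superalgebra of matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, with identity $e$. Under the supercommutator, $V$ is the Lie superalgebra $\mathfrak q=\mathfrak q(n)$. The Lie superalgebra $\mathfrak l=\mathfrak q\times\mathfrak q$ acts on $V$ by
$$(a,0)\cdot v=av,\qquad (0,b)\cdot v=-(-1)^{|b||v|}vb .$$
The diagonal subalgebra $\mathfrak m\cong\mathfrak q$ annihilates $e$.

Let $F_\lambda$ be the simple $\mathfrak q$-module of highest weight $\lambda\in\Lambda$, and let $\chi_\lambda(x)$ be its character. Put $d_\lambda=\dim\operatorname{End}_{\mathfrak q}F_\lambda$, counting endomorphisms of both parities. This number is $1$ or $2$ according as $\ell(\lambda)$ is even or odd. The Capelli operators are defined through the following decomposition of the supersymmetric algebra $S(V)$, due to Cheng and Wang [CW1] and, independently, Sergeev.

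**(D)** *We have $S^k(V)=\bigoplus_{\lambda\in\Lambda,\,|\lambda|=k}S_\lambda$, where the $S_\lambda$ are pairwise non-isomorphic simple $\mathfrak l$-modules, and $F_\lambda\boxtimes F_\lambda^*$ is a direct sum of $d_\lambda$ copies of $S_\lambda$.*

This decomposition is part of the setting of the problem. For completeness, the Appendix proves it as well.

Let $\mathscr P=S(V^*)$ be the algebra of superpolynomials on $V$. Each $s\in S(V)$ acts on $\mathscr P$ as a constant coefficient differential operator $\partial(s)$. The pairing
$$\langle s,f\rangle=(\partial(s)f)(0)$$
is $\mathfrak l$-invariant and nondegenerate in each degree. Let $\mathscr P=\bigoplus_\lambda V_\lambda$ be the decomposition dual to (D), so that $V_\lambda^*=S_\lambda$.

Choose homogeneous bases $(s_j)$ of $S_\lambda$ and $(f_j)$ of $V_\lambda$ with $\langle s_i,f_j\rangle=\delta_{ij}$. The *Capelli operator* is
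$$D_\lambda=\sum_j f_j\,\partial(s_j).$$
It is even and $\mathfrak l$-invariant, so it acts on each $V_\mu$ by a scalar $c_\lambda(\mu)$.

Let $X=\operatorname{diag}(x_1,\dots,x_n,x_1,\dots,x_n)$. The *radial part* is the algebra homomorphism
$$\operatorname{rad}:S(V)\to\mathbb C[x_1,\dots,x_n],\qquad \operatorname{rad}(v)=\tfrac12\operatorname{Tr}(Xv)\quad(v\in V).$$
This is restriction to the slice $\mathfrak t^*\subset V^*$ used in [ASS]. It kills odd elements and sends $e$ to $p$.

Finally, define $\varphi_\lambda\in S_\lambda$ by
$$\exp(e)=\sum_{k\ge0}\frac{e^k}{k!}=\sum_{\lambda\in\Lambda}\varphi_\lambda .$$
The powers are taken in $S(V)$. All identities between infinite series are read degree by degree.

**Theorem** ([ASS, Theorems 1.2 and 1.1]). *Let $\lambda,\mu\in\Lambda$.*

**(A)** *The Capelli eigenvalues are $c_\lambda(\mu)=Q^*_\lambda(\mu)/Q^*_\lambda(\lambda)$.*

**(B)** *The $\mathfrak m$-invariants in $V_\lambda^*=S_\lambda$ form a line, spanned by $\varphi_\lambda$, and $\operatorname{rad}\varphi_\lambda=Q_\lambda/Q^*_\lambda(\lambda)$.*

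## 2. Earlier proofs, and what is new

The proof of (A) in [ASS] rests on three results:

1. Every invariant differential operator comes from the centre of $U(\mathfrak q)$, with control of the filtration degree. This is obtained from a double commutant property or from Nazarov's Capelli identities [N].
2. Sergeev's theorem [S1] describes the Harish-Chandra image of the centre as the ring $\Gamma_n$ of $Q$-symmetric polynomials.
3. The $Q^*_\lambda$ form a basis of $\Gamma_n$, and so are characterized in it by interpolation conditions [I1].

Part (B) is then deduced using an open supergroup orbit and an Iwasawa-type decomposition.

Sahi, Salmasian and Serganova [SSS] give a uniform argument for other Jordan superalgebras and note that it adapts to $\mathfrak q(n)$. It also goes through the centre and its Harish-Chandra image. Kashuba and Molev [KM] obtain explicit formulas for the $D_\lambda$ and the corresponding central elements. They use idempotents of the Sergeev algebra, universal Capelli identities and Ivanov's characterization theorem. These are the approaches I know of.

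**What is new here is the proof.** It uses none of the results 1–3 and no substitute for them. In particular, we never need to know in advance that $c_\lambda(\mu)$ is polynomial or symmetric in $\mu$. We compute the radial part of $\varphi_\lambda$ as a trace, and one comparison of coefficients then gives (A) and (B) together.

Beyond (D) and elementary highest weight theory, the only quoted result is the classical Cauchy identity [M, Chapter III, (8.13)]:
$$\prod_{i,j=1}^n\frac{1+x_iy_j}{1-x_iy_j}=\sum_{\lambda\in\Lambda}2^{\ell(\lambda)}P_\lambda(x)P_\lambda(y).\tag{2}$$

The individual steps have antecedents.

- Lemma 1 is a super version of Yan's Pieri formula for generalized binomial coefficients (see [BR]). Benson, Howe and Ratcliff [BHR] compute such coefficients from zonal polynomials for ordinary matrix spaces.
- Lemma 2 is the step that connects this method to $\mathfrak q(n)$. Related trace formulas, based on Sergeev duality, appear in [N, KM].
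- Lemma 3 is Sergeev's character formula [S2]. Deriving it from (2) and triangularity is a known argument (compare [WW]).
- Lemma 4 is essentially due to Ivanov [I1, I2], following Okounkov and Olshanski [OO].

All four lemmas are proved in full below.

## 3. The proof

### Taylor's formula

**Lemma 1.** $\displaystyle \exp(e)\,\varphi_\lambda=\sum_{\mu\in\Lambda}c_\lambda(\mu)\,\varphi_\mu .$

*Proof.* Taylor's formula says that $\langle\exp(e),f\rangle=f(e)$ for $f\in\mathscr P$. Hence $\varphi_\lambda=\sum_jf_j(e)s_j$. Evaluation at the even point $e$ is an algebra homomorphism. So for $f\in V_\mu$,
$$\langle\exp(e)\varphi_\lambda,f\rangle=(\partial(\varphi_\lambda)f)(e)=\sum_jf_j(e)\,(\partial(s_j)f)(e)=(D_\lambda f)(e).$$
The right side equals $c_\lambda(\mu)f(e)=c_\lambda(\mu)\langle\varphi_\mu,f\rangle$. ∎

### A trace

**Lemma 2.** *The polynomial $\operatorname{rad}\varphi_\lambda$ is a scalar multiple of $\chi_\lambda$.*

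*Proof.* Let $k=|\lambda|$ and $T=W^{\otimes k}$. For $v\in V$, let $v^{(i)}\in\operatorname{End}T$ be $v$ acting on the $i$th factor, with the usual sign rule. Operators in different positions supercommute, and $\mathfrak q$ acts on $T$ by $\rho(a)=\sum_ia^{(i)}$.

Consider the symmetrization map
$$\iota:S^k(V)\to\operatorname{End}T,\qquad \iota(v_1\cdots v_k)=\sum_{\sigma\in\mathfrak S_k}v_1^{(\sigma(1))}\cdots v_k^{(\sigma(k))}.$$
It satisfies
$$\iota(e^k/k!)=1,\qquad \iota((a,0)\cdot s)=\rho(a)\,\iota(s),\qquad \operatorname{Tr}\big(X^{\otimes k}\iota(s)\big)=2^kk!\operatorname{rad}s.\tag{3}$$
The first identity is clear. The second is the Leibniz rule together with $a^{(i)}v^{(i)}=(av)^{(i)}$. For the third, take $s=v_1\cdots v_k$ with all $v_i$ homogeneous. If some $v_i$ is odd, then $\iota(s)$ has zero diagonal in the standard tensor basis, and both sides vanish. If all $v_i$ are even, each of the $k!$ summands contributes $\prod_i\operatorname{Tr}(Xv_i)$.

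For $\nu\in\Lambda$ with $|\nu|=k$, let $T_\nu$ be the sum of all submodules of $T$ isomorphic to $F_\nu$. The sum of the $T_\nu$ is direct, since the $F_\nu$ are pairwise non-isomorphic.

For homogeneous $w\in T$, the map $s\mapsto\iota(s)w$ intertwines the first factor of $\mathfrak l$ with $\rho$, by (3). Under that factor, $S_\nu$ is a sum of copies of $F_\nu$, by (D). Therefore $\iota(\varphi_\nu)$ maps $T$ into $T_\nu$. But
$$\sum_{|\nu|=k}\iota(\varphi_\nu)=\iota(e^k/k!)=1.$$
It follows that $T=\bigoplus_\nu T_\nu$ and that **$\iota(\varphi_\nu)$ is the projection onto $T_\nu$**.

By (3), $2^kk!\operatorname{rad}\varphi_\lambda$ is thus the trace of $X^{\otimes k}$ on $T_\lambda$. This is the character of $T_\lambda$, which is a multiple of $\chi_\lambda$. ∎

### The characters

Order monomials lexicographically, with $x_1>\dots>x_n$. We first record some immediate properties of the sums (1).

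They are symmetric, and multiplication by $\Delta=\prod_{i<j}(x_i-x_j)$ turns them into antisymmetric polynomials. So they are polynomials.

Let $\lambda\in\Lambda$. The $I$th summand of $\Delta P_\lambda$ has leading term $\pm\prod_r x_{i_r}^{\lambda_r}$ times the leading term of $\Delta$. The largest of these occurs only for $I=(1,\dots,\ell(\lambda))$, and has sign $+$. Hence $P_\lambda$ has leading term $x^\lambda$. In particular, the $P_\lambda$ with $\lambda\in\Lambda$ are linearly independent, and $P_{(1)}=p$ in any number of variables. Since $R_I$ is homogeneous of degree zero, $P_\lambda$ is the top homogeneous part of $P^*_\lambda$.

**Lemma 3.** *The character $\chi_\lambda$ is a scalar multiple of $P_\lambda$.*

*Proof.* The space $V$ has one even and one odd basis vector of each weight $x_iy_j^{-1}$. Take characters in (D), replace each $y_j$ by $y_j^{-1}$, and use (2). For each $k$ this gives
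$$\sum_{|\lambda|=k}d_\lambda^{-1}\chi_\lambda(x)\chi_\lambda(y)=\sum_{|\lambda|=k}2^{\ell(\lambda)}P_\lambda(x)P_\lambda(y).\tag{4}$$

Now consider any finite sum $\sum_i b_i\,g_i(x)g_i(y)$ in which the $b_i$ are nonzero and the $g_i$ are monic polynomials with distinct leading monomials. *Such a sum determines the pairs $(b_i,g_i)$.* Indeed, suppose $g_1$ has the largest leading monomial, $x^\alpha$. Then $y^\alpha$ is the largest monomial in $y$ that occurs in the sum, and its coefficient is $b_1g_1(x)$. This determines $b_1$ and $g_1$. Subtract that term and repeat.

The leading monomial of $\chi_\lambda$ is $x^\lambda$, because $F_\lambda$ has highest weight $\lambda$. So the observation applies to both sides of (4), after rescaling each $\chi_\lambda$ to be monic. ∎

### A polynomial identity

**Lemma 4.** *For $\lambda\in\Lambda$ we have $P^*_\lambda(\lambda)=H(\lambda)$ and*
$$\exp(p)\,P_\lambda=\sum_{\mu\in\Lambda}\frac{P^*_\lambda(\mu)}{H(\mu)}\,P_\mu .$$

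*Proof.* We first show that
$$P^*_\lambda(\mu)=\delta_{\lambda\mu}H(\lambda)\qquad(\mu\in\Lambda,\ |\mu|\le|\lambda|).\tag{5}$$
Put $\ell=\ell(\lambda)$. In (1), set $x=\mu+t(n,n-1,\dots,1)$ and let $t\to0^+$. Every $R_I$ has a finite limit: if $\mu_i=\mu_j$ with $i\ne j$, then both are zero and the corresponding ratio is independent of $t$.

So the $I$th summand of $P^*_\lambda$ tends to zero unless $\mu_{i_r}\ge\lambda_r$ for all $r$. Since $|\mu|\le|\lambda|$, this condition forces $\mu=\lambda$ and $I=(1,\dots,\ell)$. That summand tends to $H(\lambda)$, which proves (5).

Next we show that
$$(p-|\lambda|)\,P^*_\lambda=\sum_{\nu}P^*_\nu,\tag{6}$$
where $\nu$ runs over the elements of $\Lambda$ obtained by adding $1$ to one coordinate of $\lambda$. Multiply the $I$th summand of $P^*_\lambda$ by
$$p-|\lambda|=\sum_{r=1}^{\ell}(x_{i_r}-\lambda_r)+\sum_{i\notin I}x_i\prod_{j\notin I,\ j\ne i}\frac{x_i+x_j}{x_i-x_j}.$$
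Here we have used $P_{(1)}=p$ in the variables outside $I$. Since $(t)_m(t-m)=(t)_{m+1}$, summing over $I$ gives
$$\sum_{r=1}^\ell P^*_{(\lambda_1,\dots,\lambda_r+1,\dots,\lambda_\ell)}+P^*_{(\lambda_1,\dots,\lambda_\ell,1)}.$$
The last term is zero if $\ell=n$. Any term with two equal adjacent parts is also zero, because exchanging $i_r$ and $i_{r+1}$ changes the sign of $R_I$. This proves (6).

Let $k=|\lambda|$ and $m\ge k$. Iterating (6) gives constants $g_\nu$ such that
$$(p-k)_{m-k}\,P^*_\lambda=\sum_{\nu\in\Lambda,\ |\nu|=m}g_\nu P^*_\nu .$$
Evaluate this identity at $\mu\in\Lambda$ with $|\mu|=m$, using (5). Also take its homogeneous part of degree $m$. We obtain, respectively,
$$(m-k)!\,P^*_\lambda(\mu)=g_\mu H(\mu),\qquad p^{m-k}P_\lambda=\sum_{|\mu|=m}g_\mu P_\mu .$$
These give the asserted identity in degree $m$. In degrees below $k$ both sides vanish, by (5). ∎

### Proof of the Theorem

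By Lemmas 2 and 3, $\operatorname{rad}\varphi_\lambda=a_\lambda P_\lambda$ for some scalars $a_\lambda$. Applying $\operatorname{rad}$ to Lemma 1 gives
$$a_\lambda\exp(p)P_\lambda=\sum_\mu c_\lambda(\mu)\,a_\mu P_\mu .$$
Comparing coefficients with Lemma 4, we get
$$c_\lambda(\mu)\,a_\mu=a_\lambda\,\frac{P^*_\lambda(\mu)}{H(\mu)}.\tag{7}$$
For $\lambda=\varnothing$ we have $D_\lambda=1$, $a_\lambda=1$ and $P^*_\lambda=1$. So (7) gives $a_\mu=1/H(\mu)$ for every $\mu$. Substituting this back,
$$c_\lambda(\mu)=\frac{P^*_\lambda(\mu)}{H(\lambda)}=\frac{Q^*_\lambda(\mu)}{Q^*_\lambda(\lambda)},\qquad \operatorname{rad}\varphi_\lambda=\frac{P_\lambda}{H(\lambda)}=\frac{Q_\lambda}{Q^*_\lambda(\lambda)}.$$

In particular $\varphi_\lambda\ne0$. It is $\mathfrak m$-invariant because $e$ is, and because the projection onto $S_\lambda$ is equivariant. Finally, (D) gives
$$d_\lambda\dim S_\lambda^{\mathfrak m}=\dim(F_\lambda\otimes F_\lambda^*)^{\mathfrak q}=\dim\operatorname{End}_{\mathfrak q}F_\lambda=d_\lambda .$$
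Hence $S_\lambda^{\mathfrak m}=\mathbb C\varphi_\lambda$. ∎

**Remark (central elements).** In [ASS, Theorem 1.3], part (A) is restated using Sergeev's isomorphism $\eta$ from the centre of $U(\mathfrak q)$ onto $\Gamma_n$ [S1]. Under this isomorphism, $z$ acts on $F_\mu$ by $\eta(z)(\mu)$.

That restatement follows at once. We have $P^*_\lambda\in\Gamma_n$ by [I1, Proposition 1.1], so we may put $z=\eta^{-1}(P^*_\lambda/H(\lambda))$. Under the second factor of $\mathfrak l$, the module $V_\mu$ is a sum of copies of $F_\mu$. So by (A), $z$ acts through that factor as $D_\lambda$. It is the only central element that does so, since $\Lambda$ is Zariski dense in $\mathbb C^n$. To use the first factor, apply the antipode to $z$. This replaces $x$ by $-x$ in $\eta(z)$; compare the sign correction in [KM, §1].

## Appendix. A proof of (D)

This appendix is unnecessary if (D) is taken as given, as it is in [ASS]. It shows that the argument does not depend on Sergeev duality even indirectly. We use two standard facts [CW2, Chapters 1 and 3]:

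- A finite-dimensional simple $\mathfrak q$-module is determined, up to parity, by its highest weight.
- (Graded Wedderburn theorem.) A finite-dimensional semisimple superalgebra $\mathcal B$ is a direct sum of simple graded ideals $\mathcal B_F$, indexed by its simple modules $F$. Put $d_F=\dim\operatorname{End}_{\mathcal B}F$. Either $d_F=1$ and $\operatorname{End}_{\mathbb C}F=\mathcal B_F$, or $d_F=2$ and $\operatorname{End}_{\mathbb C}F=\mathcal B_F\oplus\mathcal B_F\theta$ for an odd automorphism $\theta$ of $F$.

Keep the notation $T,\rho,\iota$ from Lemma 2; the identities (3) do not use (D). The map $\iota$ identifies $S^k(V)$ with the algebra $\mathcal B\subset\operatorname{End}T$ of symmetric tensors in $V^{\otimes k}$. The element $(a,0)$ acts on $\mathcal B$ by $M\mapsto\rho(a)M$. In the same way, $(0,b)$ acts by $M\mapsto-(-1)^{|b||M|}M\rho(b)$.

*The algebra $\mathcal B$ is generated by $\rho(\mathfrak q)$.* Put $\sigma(v_1,\dots,v_r)=\sum v_1^{(i_1)}\cdots v_r^{(i_r)}$, summed over distinct indices $i_1,\dots,i_r$. For homogeneous elements,
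$$\rho(a)\,\sigma(v_1,\dots,v_r)=\sigma(a,v_1,\dots,v_r)+\sum_j\pm\,\sigma(v_1,\dots,av_j,\dots,v_r).$$
By induction on $r$, all these elements lie in the unital algebra generated by $\rho(\mathfrak q)\subset\mathcal B$. Those with $r=k$ span $\mathcal B$.

*The algebra $\mathcal B$ is semisimple.* Declare the standard tensor basis of $T$ orthonormal. The space $V$ is closed under conjugate transpose, and $\rho(a)^\dagger=\rho(a^\dagger)$. So the orthogonal complement of a graded submodule of $T$ is a graded submodule. Thus $\mathcal B$ has a faithful completely reducible module, and is semisimple.

It follows that the simple $\mathcal B$-modules $F$ are pairwise non-isomorphic simple $\mathfrak q$-modules, all occurring in $T$. The ideals $\mathcal B_F$ are pairwise non-isomorphic simple $\mathfrak l$-modules. Moreover, $F\boxtimes F^*=\operatorname{End}_{\mathbb C}F$ is a direct sum of $d_F$ copies of $\mathcal B_F$.

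It remains to identify the modules $F$. Taking characters as in (4) gives
$$\sum_Fd_F^{-1}\chi_F(x)\chi_F(y)=\sum_{\lambda\in\Lambda,\ |\lambda|=k}2^{\ell(\lambda)}P_\lambda(x)P_\lambda(y).$$
The polynomials $\chi_F$ have distinct leading monomials, given by the highest weights. The observation in the proof of Lemma 3 shows that these highest weights are exactly the $\lambda\in\Lambda$ with $|\lambda|=k$.

It also shows that $m^2/d_F=2^{\ell(\lambda)}$, where $m$ is the dimension of the highest weight space of $F=F_\lambda$. Since $m$ is an integer, $d_F$ is $1$ for even $\ell(\lambda)$ and $2$ for odd $\ell(\lambda)$. ∎

## References

[ASS] A. Alldridge, S. Sahi, H. Salmasian, *Schur Q-functions and the Capelli eigenvalue problem for the Lie superalgebra 𝔮(n)*, Contemp. Math. 714 (2018); arXiv:1701.03401.

[BHR] C. Benson, R. M. Howe, G. Ratcliff, *Invariant polynomials for multiplicity free actions*, J. Lie Theory 19 (2009), 771–795.

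[BR] C. Benson, G. Ratcliff, *Combinatorics and spherical functions on the Heisenberg group*, Represent. Theory 2 (1998), 79–105.

[CW1] S.-J. Cheng, W. Wang, *Remarks on the Schur–Howe–Sergeev duality*, Lett. Math. Phys. 52 (2000); arXiv:math/0008109.

[CW2] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, AMS, 2012.

[I1] V. N. Ivanov, *The dimension of skew shifted Young diagrams, and projective characters of the infinite symmetric group*, J. Math. Sci. 96 (1999), 3517–3530; arXiv:math/0303169.

[I2] V. N. Ivanov, *Interpolation analogues of Schur Q-functions*, J. Math. Sci. 131 (2005).

[KM] I. Kashuba, A. Molev, *Universal Capelli identities and quantum immanants for the queer Lie superalgebra*, arXiv:2512.21631.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[N] M. Nazarov, *Capelli identities for Lie superalgebras*, Ann. Sci. École Norm. Sup. 30 (1997); arXiv:q-alg/9610032.

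[OO] A. Okounkov, G. Olshanski, *Shifted Schur functions*, Algebra i Analiz 9 (1997).

[S1] A. N. Sergeev, *The centre of enveloping algebra for Lie superalgebra Q(n, ℂ)*, Lett. Math. Phys. 7 (1983).

[S2] A. N. Sergeev, *Tensor algebra of the identity representation as a module over the Lie superalgebras Gl(n, m) and Q(n)*, Mat. Sb. 123 (1984).

[SSS] S. Sahi, H. Salmasian, V. Serganova, *The Capelli eigenvalue problem for Lie superalgebras*, Math. Z. 294 (2020); arXiv:1807.07340.

[WW] J. Wan, W. Wang, *Lectures on spin representation theory of symmetric groups*, arXiv:1110.0263.
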